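\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MLD}{\mathrm{MLD}_{\det}}

\title[Gaussian models of ML degree one]{Structure and boundedness of Gaussian models of maximum likelihood degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Gaussian statistical model with rational maximum likelihood estimator is swept out by linear concentration models of maximum likelihood degree one and by regressions. We deduce that such a model of dimension $d$ has degree at most $(2d)^d$, and that for each number of variables these models form finitely many families. Both results fail for complex varieties.
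\end{abstract}

\maketitle

\section{Introduction}

Write $\Sn$ for the complex symmetric matrices of size $n$. A data matrix $S\in\Sn$ determines the log likelihood function
\[
\ell_S(K)=\log\det K-\tr(SK).
\]
Let $X\subseteq\PP(\Sn)$ be an irreducible variety with affine cone $C_X$, and let $C_X^\circ$ be the set of invertible smooth points of $C_X$. The \emph{Gaussian ML degree} $\MLD(X)$ counts the critical points of $\ell_S$ on $C_X^\circ$ for general $S$ \cite{SU10,DGS22}. It equals one exactly when the maximum likelihood estimator is a rational function $\widehat K(S)$.

For discrete data, Huh expressed the ML degree as an Euler characteristic \cite{Huh13} and classified the varieties of ML degree one \cite{Huh14}. Di Rocco, Gustafsson and Schaffler \cite{DGS22} proved the Gaussian version of the first theorem. The Gaussian version of the second is an open problem, posed in \cite{AGKMS24}. That paper identifies the varieties of ML degree one with the solutions of a nonlinear PDE, and the linear ones with homaloidal polynomials. Curves were classified in \cite{Gus23}, which also gives a family of surfaces. Further linear examples appear in \cite{CMS24}. We know of no earlier structure theorem or degree bound for nonlinear models of arbitrary dimension.

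We study the varieties that come from statistics. Call $X$ \emph{statistical} if the real positive definite matrices are Zariski dense in $C_X$. There are two basic reasons for such a model to have a rational estimator. It can be a linear space on which the determinant is homaloidal, as for decomposable graphical models, or it can be fitted by least squares. Our main result says that every statistical variety of ML degree one is generated by these two constructions. Let $g(v,v)=\tr(K^{-1}vK^{-1}v)$ be the Fisher metric at $K$.

\begin{theorem}[Theorem~\ref{thm:structure}]\label{intro:structure}
Let $X$ be statistical with $\MLD(X)=1$. At a general positive definite point $K\in C_X$, the real tangent space has a $g$-orthogonal decomposition $\mathcal L\oplus E_1\oplus\dots\oplus E_s$ such that:
\begin{enumerate}
\item The linear space $\mathcal L$ contains $K$, lies in $C_X$, and has ML degree one.
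\item For each $i$ there is a positive semidefinite $Y_i\neq0$ such that $C_X$ contains the paraboloid $\{K+v+\frac12g(v,v)Y_i\mid v\in E_i\}$.
\item For each $v\in E_i$ there is a real nilpotent matrix $J$ with
\[
K+tv+\tfrac12t^2g(v,v)Y_i=(I-tJ)^\intercal K(I-tJ)\qquad(t\in\R).
\]
\end{enumerate}
\end{theorem}

The matrices in (3) are the concentration matrices of the recursive regression $\mathbf z=tJ\mathbf z+\varepsilon$ with $\varepsilon\sim N(0,K^{-1})$. We call $\mathcal L$ and the paraboloids the \emph{leaves} through $K$. They point in all tangent directions, and this bounds the model.

\begin{theorem}[Theorem~\ref{thm:degree} and Corollary~\ref{cor:finite}]\label{intro:finite}
A statistical variety of dimension $d\geq1$ and ML degree one has degree at most $(2d)^d$. For each $n$, the statistical varieties of ML degree one in $\PP(\Sn)$ form finitely many semialgebraic families, and their estimators have bounded degree.
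\end{theorem}

This answers, for Gaussian models, the finiteness question that Duarte, Marigliano and Sturmfels asked for discrete ones \cite{DMS21}. The bound does not depend on $n$, and degree $2^d$ occurs. We use one running example.

\begin{example}\label{ex:intro}
The marginal independence model $(K^{-1})_{12}=0$ on three variables is the quadric $X=V(k_{12}k_{33}-k_{13}k_{23})$. It has ML degree one. At $K=I$, the linear leaf consists of the diagonal matrices. The other two leaves are the parabolas given by the regressions $\mathbf z_3=t(\mathbf z_1\pm\mathbf z_2)+\varepsilon_3$. We compute them in Examples~\ref{ex:curvature} and~\ref{ex:leaves}.
\end{example}

The leaves are analogues of the curvature spheres of a Dupin submanifold \cite{Pin85}, and Section~\ref{sec:focal} adapts the classical construction of those spheres. Chains of them were used in \cite{CCJ08}, following an idea of Pinkall, to prove algebraicity. The main new step is Section~\ref{sec:level}: a level set of the determinant through a positive definite matrix can have a birational Gauss map only if it is a paraboloid. Section~\ref{sec:applications} derives Theorem~\ref{intro:finite} by the method of differentiating families of sections \cite{Nad91,EKL95}. It also shows that the rational critical point is the global maximum. Section~\ref{sec:comparison} compares our results with the complex and the discrete case.

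Theorem~\ref{intro:structure} is not a list of all models. We do not classify the linear leaves, and we do not prove that the existence of the leaves forces ML degree one.

\section{The maximum likelihood degree of a statistical variety}\label{sec:setup}

For $K\in C_X^\circ$, let $N_K$ be the orthogonal complement of $T_KC_X$ under the trace pairing. The critical pairs form the smooth variety
\[
\mathcal I=\{(K,S)\in C_X^\circ\times\Sn\mid S-K^{-1}\in N_K\}
\]
of dimension $\dim\Sn$. The ML degree is the degree of the projection $\pi\colon\mathcal I\to\Sn$, see \cite[Section~2]{DGS22}. On $\mathcal I$ we have
\begin{equation}\label{eq:envelope}
\tr(SK)=n,\qquad d\big(\ell_S(K)\big)=-\tr(K\,dS).
\end{equation}
The first identity holds because $K\in T_KC_X$, and the second because $K$ is critical.

\begin{lemma}\label{lem:restrict}
Assume $\MLD(X)=1$.
\begin{enumerate}
\item No $\ell_S$ has two nondegenerate critical points on $C_X^\circ$.
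\item Let $a\in\{0,1\}$ and $f_0=a\log\det-\tr(S_0\,\cdot)$. Let $W\subseteq C_X$ be an irreducible subvariety such that $W\cap C_X^\circ$ consists of critical points of $f_0|_{C_X^\circ}$. Suppose that the Hessian of $f_0|_{C_X^\circ}$ has corank $\dim W$ at some point of $W_{\mathrm{sm}}\cap C_X^\circ$. Then for general $S$ the function
\[
f_1=(1-a)\log\det-\tr(S\,\cdot)
\]
has at most one critical point on $W_{\mathrm{sm}}\setminus V(\det)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nondegenerate critical points persist when $S$ is perturbed, which gives (1).

For (2), let $W^\circ\subseteq W_{\mathrm{sm}}\cap C_X^\circ$ be the dense open set where the corank is $\dim W$. The critical pairs of $f_1$ form an affine bundle over $W_{\mathrm{sm}}\setminus V(\det)$ of total dimension $\dim\Sn$. So for general $S$ all critical points of $f_1|_W$ are nondegenerate and lie in $W^\circ$.

Near such a point $p$, take coordinates $(x,x')$ on $C_X^\circ$ with $W=\{x'=0\}$. The Hessian of $f_0$ in $x'$ is invertible, so the equations $\partial_{x'}(f_0+\epsilon f_1)=0$ have a unique small solution $x'=O(\epsilon)$. Substituting it gives the function $\mathrm{const}+\epsilon f_1(x,0)+O(\epsilon^2)$. Hence $f_0+\epsilon f_1$ has a nondegenerate critical point tending to $p$. Since $f_0+\epsilon f_1$ is a nonzero multiple of some $\ell_{S'}$, part (1) allows only one such $p$.
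\end{proof}

From now on $X$ is statistical. Let $\mathcal M$ be the set of real positive definite points of $C_X^\circ$. It is a real analytic manifold of dimension $\dim X+1$, and its nonempty open subsets are Zariski dense in $C_X$. At points of $\mathcal M$, tangent and conormal vectors are taken to be real.

\begin{definition}
Let $K\in\mathcal M$ and $R\in N_K$. For a curve $\gamma$ in $\mathcal M$ with $\gamma(0)=K$ and $\gamma'(0)=v$, put $\II_R(v,v)=\tr(R\gamma''(0))$. The eigenvalues of $\II_R$ with respect to $g$ are the \emph{principal curvatures} of $(K,R)$. The pair is \emph{general} if the number of distinct principal curvatures is constant near it.
\end{definition}

Since $g$ is positive definite, the principal curvatures are real and $T_K\mathcal M$ is the orthogonal sum of their eigenspaces. Zero is always a principal curvature, with $K$ as an eigenvector. The general pairs form a dense open semialgebraic set, invariant under positive scaling of $K$ and nonzero scaling of $R$. On it the curvatures and their eigenspaces vary analytically.

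For $S=K^{-1}+R$, differentiating $\ell_S(\gamma(t))$ twice shows that the Hessian of $\ell_S|_{\mathcal M}$ at $K$ is
\begin{equation}\label{eq:hessian}
H=-(g+\II_R).
\end{equation}
The kernel of $d\pi$ at $(K,S)$ is $\{(v,0)\mid v\in\ker H\}$.

\begin{example}\label{ex:curvature}
In Example~\ref{ex:intro}, the space $N_I$ is spanned by $R=e_1e_2^\intercal+e_2e_1^\intercal$. On $T_I\mathcal M=\{v_{12}=0\}$ we have $\II_R(v,v)=4v_{13}v_{23}$ and $g(v,v)=\sum v_{ii}^2+2v_{13}^2+2v_{23}^2$. The principal curvatures are $0$, on the diagonal matrices, and $\pm1$.
\end{example}

\section{Critical loci of focal data}\label{sec:focal}

In this section $\MLD(X)=1$ and $(K,R)$ is general.

\begin{proposition}\label{prop:linear}
The space $\mathcal L=\ker\II_R$ lies in $C_X$ and has ML degree one.
\end{proposition}

\begin{proof}
The inclusion is an instance of biduality, and we recall the argument. Consider the map $(K',R')\mapsto R'$ on the real conormal bundle. Its differential has kernel $\ker\II_{R'}$, so it has constant rank near $(K,R)$. On the conormal bundle $\tr(R'K')=0$ and $\tr(R'\,dK')=0$, whence $\tr(K'\,dR')=0$. So the local fiber over $R$ lies in the orthogonal complement of the tangent space to the local image. This complement has dimension $\dim\mathcal L$. The fiber is therefore an open subset of a linear space, which must be its tangent space $\mathcal L$.

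Thus $\mathcal L_\C\subseteq C_X$, and $\mathcal L_\C\cap C_X^\circ$ consists of critical points of $\tr(R\,\cdot)$. The Hessian of this function at $K$ is $\II_R$. By Lemma~\ref{lem:restrict}(2) with $a=0$, the ML degree of $\mathcal L$ is at most one. It is nonzero, because $K$ is a nondegenerate critical point of $\ell_{K^{-1}}|_{\mathcal L}$.
\end{proof}

\begin{proposition}\label{prop:focal}
Let $E$ be the eigenspace of a nonzero principal curvature, and let $m=\dim E$. There is a real affine space $\A\subseteq\Sn$ of dimension $m+1$ through $K$ with the following properties.
\begin{enumerate}
\item The level set $\{K'\in\A\mid\det K'=\det K\}$ is a smooth hypersurface at $K$, with tangent space $E$.
\item Its complex irreducible component $Z$ through $K$ lies in $C_X$.
\item A general linear function has at most one critical point on $Z_{\mathrm{sm}}$.
\end{enumerate}
\end{proposition}

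\begin{proof}
Regard the curvature as an analytic function $\kappa$ on a real open subset of $\mathcal I$. It is homogeneous of degree one in $R$. So we may scale $R$ to have $\kappa=-1$, and $\mathcal F=\{\kappa=-1\}$ is a smooth hypersurface near $(K,S)$, where $S=K^{-1}+R$. By \eqref{eq:hessian}, the kernel of $d\pi$ along $\mathcal F$ is the eigenbundle $E$ of $\kappa$.

We claim that $E$ is tangent to $\mathcal F$. Use local coordinates on $\mathcal M$, and let $v_1,v_2$ be sections of $E$. Then $H(v_1,v_2)=-(1+\kappa)g(v_1,v_2)$. Differentiate this at a point of $\mathcal F$ in a direction $(v,0)$ with $v\in E$. As $E=\ker H$ there, we get
\begin{equation}\label{eq:codazzi}
\partial^3\ell_S(v,v_1,v_2)=-d\kappa(v)\,g(v_1,v_2).
\end{equation}
The left side is symmetric. If $m\geq2$, choose $0\ne v'\in E$ orthogonal to $v$. Then $d\kappa(v)g(v',v')=d\kappa(v')g(v,v')=0$, so $d\kappa(v)=0$.

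If $m=1$ and $d\kappa(v)\neq0$, then $\partial^3\ell_S(v,v,v)\neq0$ by \eqref{eq:codazzi}. Replace $S$ by $S+\epsilon S_1$ with $\tr(S_1v)\neq0$, and eliminate the coordinates transverse to $v$ by the implicit function theorem. The critical equations become
\[
\alpha x^2-\epsilon\,\tr(S_1v)+O(|x|^3+|\epsilon x|+\epsilon^2)=0,\qquad\alpha\neq0.
\]
For small $\epsilon\ne0$ this has two simple roots near $0$, contradicting Lemma~\ref{lem:restrict}(1). The claim follows.

Hence $\pi|_{\mathcal F}$ has constant rank. Its local image $\mathcal G$ has codimension $m+1$, and its fiber over $S$ is an $m$-dimensional manifold $Z_0\subseteq\mathcal M$ of critical points of $\ell_S$, tangent to $E$. By \eqref{eq:envelope}, the function $\ell_S(K)$ on $\mathcal F$ descends to $\mathcal G$, and every $K'\in Z_0$ represents minus its differential at $S$. Therefore
\[
Z_0\subseteq\A:=K+(T_S\mathcal G)^\perp,\qquad\dim\A=m+1 .
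\]
Both $\ell_S$ and $\tr(S\,\cdot)$ are constant on $Z_0$, so $\det$ is constant on $Z_0$.

The function $\log\det$ is strictly concave on the positive definite part of $\A$. If $K$ were critical for it, then $K$ would be isolated in its real level set. So the level set is smooth at $K$ and agrees with $Z_0$ there. This proves (1). The Zariski closure of $Z_0$ is $Z$, which proves (2). Part (3) is Lemma~\ref{lem:restrict}(2) with $a=1$ and $W=Z$.
\end{proof}

\section{Level sets of the determinant}\label{sec:level}

Let $\A\subseteq\Sn$ be a real affine space of dimension $m+1\geq2$, with direction space $U$. Let $c>0$, and suppose that $\det$ takes both the value $c$ and a larger value at positive definite points of $\A$. The set
\[
\mathcal D=\{K\in\A\mid K\succ0,\ \det K\geq c\}
\]
is closed and strictly convex, and it contains no line. Its boundary $Z_+$ is a connected analytic hypersurface with definite second fundamental form. Let $Z\subseteq\A_\C$ be the Zariski closure of $Z_+$. It is an irreducible component of $\{\det=c\}$.

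\begin{theorem}\label{thm:paraboloid}
Suppose that a general linear function has at most one critical point on $Z_{\mathrm{sm}}$. Then there are real affine coordinates $(w,\mu)\in\R^m\times\R$ on $\A$ in which $Z$ is the graph $\mu=f(w)$ of a quadratic polynomial with positive definite quadratic part. The direction of the $\mu$-axis is a positive semidefinite matrix.
\end{theorem}

The pairs $(K,\xi)$, with $\xi\in U_\C^*$ critical at $K\in Z_{\mathrm{sm}}$, form an irreducible variety of dimension $m+1$. By hypothesis it maps birationally to $U_\C^*$. Write $\xi\mapsto\sigma(\xi)\in Z$ for the rational inverse. If a real $\xi\neq0$ attains its minimum on $\mathcal D$, then the minimizer is a nondegenerate critical point. It gives a holomorphic local inverse, which agrees with $\sigma$. This proves the following fact.

\begin{enumerate}
\item[$(*)$] If a real $\xi\neq0$ attains its minimum on $\mathcal D$, then $\sigma$ is regular at $\xi$ and $\sigma(\xi)$ is the minimizer. For any critical pairs $(K_j,\xi_j)$ with $\xi_j\to\xi$, we have $K_j\to\sigma(\xi)$.
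\end{enumerate}

\subsection{The axis via boundedness of rational functions}

\begin{lemma}\label{lem:normal}
After a congruence, which may rescale $c$, there are coordinates $(w,\mu)$ on $\A$ and an integer $r\geq 1$ such that the $\mu$-axis has direction $Y=\mathrm{diag}(I_r,0)$ and
\[
\det K=\det(\mu I_r-P(w)),\qquad P(w)=B(w)B(w)^\intercal+A(w)+A_0 .
\]
Here $A(w)$ and $A_0$ are real symmetric, $A$ and $B$ are real and linear in $w$, and $B$ is injective. Moreover $K\succ0$ if and only if $\mu I_r\succ P(w)$.
\end{lemma}

\begin{proof}
If $\mathcal D$ were bounded, each linear function would have both a minimum and a maximum on it, contrary to $(*)$. So $\mathcal D$ contains a ray, and $U$ contains a nonzero positive semidefinite matrix. Let $Y$ be any such matrix. We claim that
\begin{equation}\label{eq:kernel}
\eta^\intercal z\eta=0\qquad\text{for all }z\in U\text{ and all real }\eta\in\ker Y.
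\end{equation}
For $s>0$, the function $\eta^\intercal K\eta+s\,\tr K$ attains its minimum $h(s)$ on $\mathcal D$ at a point $K(s)$. By $(*)$, both $K(s)$ and $h(s)$ are rational in $s$. Since $0\leq h(s)\leq h(1)$ on $(0,1]$, the function $h$ is regular at $0$. So $h'(s)=\tr K(s)$ is bounded as $s\to0$, and $K(s)$ tends to a point $K_0\in\mathcal D$ that minimizes $\eta^\intercal K\eta$. Then $K_0+Y$ is also a minimizer, and it is interior to $\mathcal D$. Hence $\eta^\intercal K\eta$ is constant on $\A$, which proves \eqref{eq:kernel}.

By a congruence we may now assume that $Y=\mathrm{diag}(I_r,0)$ and that all $K\in\A$ have lower right block $I_{n-r}$. Choose coordinates $w$ on a complement of $\R Y$ in $U$. Let $B(w)$ be the linear part of the upper right block. The Schur complement has the stated form.

If $B(u)=0$ with $u\neq0$, then $U$ contains a matrix $z\notin\R Y$ supported in the upper left block. For a suitable $\lambda$, the matrix $z-\lambda Y$ is nonzero and positive semidefinite, and its kernel is larger than $\ker Y$. Applying \eqref{eq:kernel} to this matrix in place of $Y$ gives a contradiction.
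\end{proof}

Thus $Z_+$ is the graph of a function $f\colon\R^m\to\R$ with $f(w)>\lambda_{\max}(P(w))$. As $B$ is injective, $f$ grows at least quadratically. So $(*)$ applies to $\xi=\mu-\omega\cdot w$ for every $\omega\in\R^m$.

Let $G(w,\mu)$ be the irreducible equation of $Z$. It divides $\det(\mu I_r-P(w))-c$, so we may take it monic in $\mu$, say of degree $e$. Give $w$ weight $1$ and $\mu$ weight $2$. Comparing leading forms shows that $G$ has weighted degree $2e$, and that
\[
G_2(w,\nu)=\lim_{t\to\infty}t^{-2e}G(tw,t^2\nu)
\]
is a monic factor of $\det(\nu I_r-B(w)B(w)^\intercal)$. For real $w$, its roots are real and nonnegative. We must prove that $e=1$. The difficulty is that the other sheets of $Z$ need not have real points. We study them through their limits at infinity.

\subsection{The other sheets via limits at infinity}

We use Rellich's theorem \cite[Chapter~II, \S\S2 and 6]{Kat76}. The eigenvalues of an analytic one-parameter family of real symmetric matrices can be labelled as real analytic functions. Their first derivatives are the eigenvalues of the derivative of the family, compressed to the corresponding eigenspace. We also need an elementary fact about limits of roots.

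\begin{lemma}\label{lem:sheets}
Let $G_t(w,\nu)$ be a polynomial whose coefficients are Laurent polynomials in $t$. Suppose that it is squarefree in $\nu$, that its leading coefficient in $\nu$ does not depend on $w$, and that $G_t\to G_\infty\neq0$ as $t\to\infty$. There is a proper algebraic subset $\Delta\subset\C^m$ with the following property. Near a point outside $\Delta$, each root of $G_\infty(w,\cdot)$ is a holomorphic function of constant multiplicity $k$. It is the uniform limit of $k$ distinct holomorphic simple roots of $G_t(w,\cdot)$.
\end{lemma}

\begin{proof}
Put into $\Delta$ the points where the degree or the number of distinct roots of $G_\infty(w,\cdot)$ is not generic. Add the zeros of the leading coefficient in $t$ of the discriminant of $G_t$. On a small ball outside $\Delta$, the discriminant has no zeros for large $t$, so the roots of $G_t$ are simple and holomorphic. Rouch\'e's theorem gives the convergence.
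\end{proof}

\begin{lemma}\label{lem:coercive}
We have $G_2(u,0)\neq0$ for every real $u\neq0$.
\end{lemma}

\begin{proof}
Suppose that $G_2(u,0)=0$, and fix $w\in\R^m$. Since $t^{-2e}G(w+tu,t^2\nu)\to G_2(u,\nu)$, the polynomial $G(w+tu,\cdot)$ has a root $\mu(t)=o(t^2)$.

Apply Rellich's theorem to $t^{-2}P(w+tu)$ as a function of $1/t$. The eigenvalues of $P(w+tu)$ have real expansions
\[
\lambda_j(t)=a_jt^2+b_jt+c_j+O(1/t).
\]
Some $a_j$ is positive, because $B(u)\neq0$. If $a_j=0$, then $b_j$ is an eigenvalue of the compression of $A(u)$ to $\ker B(u)^\intercal$. So $b_j$ lies in a finite set $\mathcal B\subset\R$ that does not depend on $w$.

Now $\prod_j(\mu(t)-\lambda_j(t))=c$, and one factor tends to infinity. So along a sequence $t\to\infty$ another factor tends to zero. For that index, $a_j=0$ and $\mu(t)=b_jt+c_j+o(1)$.

For $b\in\mathcal B$, let $G^b(w,\nu)$ be the leading coefficient in $t$ of $G(w+tu,bt+\nu)$. We have shown that for each real $w$, some $G^b(w,\cdot)$ has a real root. Hence one $G^b$ has a real analytic root $\nu(w)$ on a nonempty open subset of $\R^m$.

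Take a general $w$ in this subset and put $\omega=\nabla\nu(w)\in\R^m$. By Lemma~\ref{lem:sheets}, near $w$ the function $\nu$ is a uniform limit of functions $\mu_t(\,\cdot+tu)-bt$, where $\mu_t$ is a holomorphic simple root of $G$. The gradients converge too. We obtain smooth points of $Z$ over $w+tu$ which are critical for linear functions tending to $\mu-\omega\cdot w$. These points go to infinity, contradicting $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paraboloid}]
For real $w$, let $a(w)$ be the smallest root of $G_2(w,\cdot)$. It is continuous and homogeneous of degree two. By Lemma~\ref{lem:coercive} it is positive for $w\neq0$. So for each $\omega\in\R^m$, the function $a(w)-\omega\cdot w$ has a minimizer $w_*$.

We claim that $w_*$ determines $\omega$. On a line $w_*+t\delta$, the roots of $G_2$ are some of the analytic eigenvalues of $BB^\intercal$. Each root taking the value $a(w_*)$ at $t=0$ is at least $a(w_*)+t\,\omega\cdot\delta$ for all small $t$, so its derivative is $\omega\cdot\delta$. Hence the derivative of $a$ at $w_*$ in the direction $\delta$ is $\omega\cdot\delta$, which proves the claim.

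So $\omega$ is a semialgebraic function of $w_*$. For general $\omega$, the point $w_*$ therefore avoids the set $\Delta$ attached by Lemma~\ref{lem:sheets} to $G_t=t^{-2e}G(tw,t^2\nu)$. Then $a$ is analytic near $w_*$. By Sard's theorem we may also assume that its Hessian at $w_*$ is invertible.

Let $k$ be the multiplicity of the root $a(w_*)$. For large $t$, there are $k$ sheets of $G_t=0$ close to the graph of $a$. Each carries a critical point of $\nu-\omega\cdot w$ near $w_*$. Scaling back, we get $k$ critical points of $\mu-t\omega\cdot w$ on $Z_{\mathrm{sm}}$. By $(*)$ we have $k=1$, and the critical point lies on $Z_+$, where $\mu>\lambda_{\max}(P(w))$. Letting $t\to\infty$ gives
\[
a(w_*)\geq\lambda_{\max}\big(B(w_*)B(w_*)^\intercal\big).
\]
So the smallest root of $G_2(w_*,\cdot)$ is also the largest one, and $e=k=1$. Thus $G=\mu-f(w)$ with $\deg f\leq2$. The quadratic part of $f$ is $a$, which is positive definite.
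\end{proof}

\subsection{The structure theorem}

We need Harder's theorem \cite[Chapter~VII, \S3]{Lam06}: a symmetric matrix $M(t)$ over $\R[t]$ with nonzero constant determinant equals $Q(t)^\intercal M(0)Q(t)$ for some $Q\in\mathrm{GL}_n(\R[t])$ with $Q(0)=I$.

\begin{theorem}\label{thm:structure}
Let $X$ be statistical with $\MLD(X)=1$, and let $(K,R)$ be general. Let $\mathcal L=\ker\II_R$, and let $E_1,\dots,E_s$ be the eigenspaces of the nonzero principal curvatures $\kappa_1,\dots,\kappa_s$. Then statements (1)--(3) of Theorem~\ref{intro:structure} hold, with
\[
\tr(K^{-1}Y_i)=1,\qquad\tr(RY_i)=\kappa_i .
\]
\end{theorem}

\begin{proof}
Statement (1) is Proposition~\ref{prop:linear}. By Proposition~\ref{prop:focal} and Theorem~\ref{thm:paraboloid}, the cone $C_X$ contains a paraboloid $\{K+v+q(v)Y_i\mid v\in E_i\}$ on which $\det$ is constant. Here $q$ is a quadratic form and $Y_i\neq0$ is positive semidefinite. Scale $Y_i$ so that $\tr(K^{-1}Y_i)=1$. The second derivative of $\log\det$ along the paraboloid is $2q(v)-g(v,v)$, so $q=g/2$. Then $\II_R(v,v)=g(v,v)\tr(RY_i)$ on $E_i$. This proves (2) and the formula for $\kappa_i$.

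By Harder's theorem, $K+tv+\frac12t^2g(v,v)Y_i=Q(t)^\intercal KQ(t)$ with $Q(0)=I$. As $K$ is definite, the right side has degree $2\deg Q$. Hence $Q=I-tJ$. Since $\det Q$ is constant, $J$ is nilpotent.
\end{proof}

\begin{example}\label{ex:leaves}
In Example~\ref{ex:curvature}, the curvature $\pm1$ has axis $Y_\pm=\frac12(e_1\pm e_2)(e_1\pm e_2)^\intercal$. Its leaf is $(I-tJ_\pm)^\intercal(I-tJ_\pm)$ with $J_\pm=e_3(e_1\pm e_2)^\intercal$. The whole leaf is critical for the singular data matrix $I\mp R$, for which the regressor $\mathbf z_1\pm\mathbf z_2$ vanishes.
\end{example}

\section{Application to boundedness and estimation}\label{sec:applications}

\begin{theorem}\label{thm:degree}
If $X$ is statistical, $\MLD(X)=1$ and $\dim X=d\geq1$, then $\deg X\leq(2d)^d$.
\end{theorem}

\begin{proof}
Consider the $d$-dimensional manifold $\mathcal M\cap\{\det=1\}$. Its tangent space at $K$ is the $g$-orthogonal complement of $K$. Choose a general pair $(K,R)$, a basis $v_1,\dots,v_d$ of this tangent space consisting of eigenvectors, and the corresponding axes from Theorem~\ref{thm:structure}. These choices can be made semialgebraic in $K$, hence analytic on a nonempty open subset $M$ \cite{BCR98}.

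Let $\gamma_i(K,t)$ be the parabola with initial velocity $v_i$. If $v_i\in\mathcal L$, use instead the line $K+tv_i$, rescaled to determinant one. For small $t$, the map $\gamma_i(\cdot,t)$ is a local diffeomorphism of $M$.

Fix $k$. Let $W$ be the space of restrictions to $M$ of real forms of degree $k$. Its dimension is the value at $k$ of the Hilbert function of $X$. Let $W_p^j\subseteq W$ consist of the functions vanishing to order at least $j$ at $p$. After shrinking $M$, the $W_p^j$ form analytic vector bundles $W^j$. If $p\mapsto s_p$ is a section of $W^j$, then each derivative $\partial_ps_p$ is a section of $W^{j-1}$. Indeed, this follows by differentiating the identities $(\partial^\alpha s_p)(p)=0$ for $|\alpha|\leq j-2$.

Put $\phi=\gamma_i(\cdot,t)$. We claim that
\begin{equation}\label{eq:propagate}
W_p^{j+2k}\subseteq W_{\phi(p)}^{j}\qquad(j\geq1).
\end{equation}
Along $\gamma_i(p,\cdot)$, an element of $W$ is a polynomial of degree at most $2k$ times a nonvanishing function. This gives the case $j=1$.

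Assume \eqref{eq:propagate} for $j$, and let $s_p$ be a section of $W^{j+1+2k}$. Both $s_p$ and $\partial_ps_p$ lie in $W_p^{j+2k}$, hence in $W^j_{\phi(p)}$. For $|\alpha|=j-1$, differentiate $(\partial^\alpha s_p)(\phi(p))=0$ with respect to $p$. The term containing $\partial_ps_p$ vanishes, and $d\phi$ is invertible. So all derivatives of $s_p$ of order $j$ vanish at $\phi(p)$, which proves the claim.

Applying \eqref{eq:propagate} $d$ times, we see that each element of $W_p^{2dk+1}$ vanishes at
\[
\gamma_d(\cdots\gamma_2(\gamma_1(p,t_1),t_2)\cdots,t_d)
\]
for all small $t_1,\dots,t_d$. These points fill a neighborhood of $p$, because the $v_i$ form a basis. Hence $W_p^{2dk+1}=0$ and $\dim W\leq\binom{2dk+d}{d}$. Letting $k\to\infty$ gives the bound.
\end{proof}

\begin{corollary}\label{cor:finite}
Fix $n$. The statistical varieties of ML degree one in $\PP(\Sn)$ are parametrized by a semialgebraic subset of a finite union of Chow varieties. In particular, they form finitely many connected families. The degrees of their estimators are bounded in terms of $n$.
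\end{corollary}

\begin{proof}
By Theorem~\ref{thm:degree}, only finitely many Chow varieties occur. Being irreducible, being statistical and having ML degree one are first order conditions over $\R$ on the Chow coordinates, hence semialgebraic. The graph of $\widehat K$ is the closure of $\mathcal I$. It is an irreducible component of a variety cut out by equations whose degrees are bounded in terms of $n$ and $\deg X$. So its degree is bounded by B\'ezout's theorem.
\end{proof}

The ML degree counts smooth complex critical points. It does not say a priori that such a point is positive definite, or that it does better than the singular points of the model. The leaves show that both hold; compare the study of logarithmic Voronoi cells in \cite{AH22}.

\begin{corollary}
Let $X$ be statistical with $\MLD(X)=1$. For general positive definite $S$, the matrix $\widehat K(S)$ is positive definite. It maximizes $\ell_S$ on the closure of $\mathcal M$ in the positive definite cone.
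\end{corollary}

\begin{proof}
Let $K\in\mathcal M$ be critical for $S=K^{-1}+R\succ0$. If $(K,R)$ is general, the eigenvalues of $g+\II_R$ are $1$ and $1+\kappa_i=\tr(SY_i)>0$. By continuity, the Hessian $H$ in \eqref{eq:hessian} is negative semidefinite at every such critical pair.

Let $\Omega\subseteq\Sn$ be a dense Zariski open set over which $\pi$ is an isomorphism. The map $\widehat K$ is real on the real points of $\Omega$. Since $\pi$ is a local isomorphism at $(K,K^{-1})$, the points $K'=\widehat K(S')\in\mathcal M$ with $0\prec S'\in\Omega$ are dense in $\mathcal M$. Fix such an $S'$, and let $0\prec S\in\Omega$. Put
\[
S_t=S'+t(S-S'),\qquad K_t=\widehat K(S_t),\qquad\varphi(t)=\log\det K_t-n .
\]
The curve $K_t$ is rational, and $\varphi'(t)=-\tr(K_t(S-S'))$ by \eqref{eq:envelope}.

As long as $K_t\succ0$, the identity $\tr(S_tK_t)=n$ bounds $K_t$, and hence bounds $\varphi$. So $K_t$ stays finite and positive definite on all of $[0,1]$. Apart from finitely many $t$, we have $\varphi''=-H^{-1}(S-S',S-S')\geq0$. Therefore
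\[
\ell_S(\widehat K(S))=\varphi(1)\geq\varphi(0)+\varphi'(0)=\ell_S(K').\qedhere
\]
\end{proof}

\section{Comparison to complex and discrete models}\label{sec:comparison}

For curves, the structure theorem is a complete classification. It describes the statistical members of the list in \cite{Gus23}.

\begin{corollary}
A statistical curve has ML degree one if and only if, after a real congruence, its cone is the closure of one of the following:
\begin{enumerate}
\item the matrices $\mathrm{diag}(aI_r,bI_{n-r})$, where $0<r<n$;
\item the matrices $a(I-tJ)^\intercal(I-tJ)$, where $J\neq0$ is real and nilpotent.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:structure}, a statistical curve of ML degree one is a line or is of type (2). A statistical line can be diagonalized. If it meets $V(\det)$ in $k$ points, its ML degree is $k-1$ by \cite[Section~4.1]{DGS22}. This gives (1). In case (2), the matrices $I$, $J+J^\intercal$ and $J^\intercal J$ are linearly independent. So $\ell_S=n\log a-a\,p(t)$ for a general quadratic polynomial $p$, and there is exactly one critical point.
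\end{proof}

The next example shows that Theorems~\ref{intro:structure} and~\ref{intro:finite} need positive definite points.

\begin{example}
For $k\geq2$, let $X_k\subseteq\PP(\mathbb S^3)$ be the curve whose cone is the closure of the matrices
\[
a\begin{bmatrix}t^{k+1}&t^k&1\\t^k&1&0\\1&0&0\end{bmatrix}.
\]
It is defined over $\R$, has degree $k+1$, and has a cusp at $t=0$. The determinant is $-a^3$. Up to a constant, $\ell_S=3\log a-a(u_0+u_1t^{k+1}+u_2t^k)$ with general $u_i$. The only smooth critical point has $t=-ku_2/((k+1)u_1)$. So $\MLD(X_k)=1$ for all $k$. These curves belong to the class found in \cite{AGKMS24,Gus23}.
\end{example}

The bound in Theorem~\ref{thm:degree} has to be at least exponential in $d$.

\begin{example}
Let $n=d+1$, and consider the matrices $a(I-e_n\lambda^\intercal)^\intercal(I-e_n\lambda^\intercal)$ with $\lambda\in\R^d\times\{0\}$. This is the regression of the last variable on the others, with all error variances equal. The coefficient $\lambda$ is estimated by least squares, so the ML degree is one. The variety is the second Veronese embedding of $\PP^d$, which has degree $2^d$. We do not know whether $\deg X\leq2^d$ holds in general.
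\end{example}

Discrete models behave differently. A discrete curve of ML degree one in the simplex $\Delta_n$ can have degree as large as $2n-1$. This bound was conjectured in \cite{BM22} and proved in \cite{ANO25}. So in the discrete case the degree is not bounded by the dimension of the model, while by Theorem~\ref{thm:degree} it is in the Gaussian case.

\end{document}
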